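\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Even and odd zeta-polynomials for newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ono, Rolen and Sprung attached to each newform $f\in S_k(\Gamma_0(N))$ of even weight $k\geq4$ a polynomial $Z_f(s)$ whose zeros lie on $\re(s)=1/2$. It is the sum of two pieces, one for each period of $f$, which up to scalars have coefficients in the Hecke field. We prove that the Riemann Hypothesis holds for each piece, apart from the trivial zeros $0$ and $1$ of the odd one. It also holds for every non-negative combination of the pieces, apart from a pair of zeros in $[0,1]$ which appears at an explicit threshold. There is no condition on the weight or the level, although the underlying period polynomials can have zeros off the unit circle.
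\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $f=\sum a_f(m)q^m\in S_k(\Gamma_0(N))$ be a newform of even weight $k\geq4$. Put
\[
n=2d=k-2,\qquad a=2\pi/\sqrt N,\qquad \Lambda(f,s)=a^{-s}\Gamma(s)L(f,s)=\epsilon\,\Lambda(f,k-s).
\]
In answer to a question of Manin \cite{M}, Ono, Rolen and Sprung \cite{ORS} studied the polynomial
\begin{equation}\label{Zdef}
Z_f(s)=\sum_{j=0}^{n}\binom nj\Lambda(f,k-1-j)\binom{n-j-s}{n}.
\end{equation}
Their main theorem says that $Z_f(s)=\epsilon Z_f(1-s)$ and that $Z_f$ vanishes only on the line $\re(s)=1/2$. It follows from two results. Jin, Ma, Ono and Soundararajan \cite{JMOS} showed that the period polynomial $R_f(X)=\sum\binom nj\Lambda(f,k-1-j)X^j$ has its zeros on the unit circle. Rodriguez-Villegas \cite{RV} showed that the transform $X^j\mapsto\binom{n-j-s}n$ then produces zeros on the line.

Manin asked for zeta-polynomials of arithmetic origin. The coefficients of $Z_f$, however, mix the two periods of $f$. To separate them, we write
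\[
Z_f=Z_f^{\ev}+Z_f^{\od},
\]
where the summands collect the terms of \eqref{Zdef} with even and with odd $j$. The Riemann Hypothesis turns out to survive when the two periods are rescaled independently.

\begin{theorem}\label{Thm1}
Let $f\in S_k(\Gamma_0(N))$ be a newform of even weight $k\geq4$. There is a number $\tau_f\in(1,\infty]$, given by \eqref{tau}, such that the following hold whenever $\alpha,\beta\geq0$ and $Z=\alpha Z_f^{\ev}+\beta Z_f^{\od}$ is not identically zero.
\begin{enumerate}
\item We have $Z(s)=\epsilon Z(1-s)$.
\item If $\beta<\tau_f\alpha$, then all zeros of $Z$ are simple and lie on $\re(s)=1/2$.
\item Otherwise $Z(s)=(s-\sigma)(s-1+\sigma)\widetilde Z(s)$ with $0\leq\sigma\leq1/2$, and all zeros of $\widetilde Z$ are simple and lie on $\re(s)=1/2$. Here $\sigma=1/2$ exactly when $\beta=\tau_f\alpha$, and $\sigma=0$ exactly when $\alpha=0$.
\end{enumerate}
\end{theorem}

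The theorem of \cite{ORS} is the case $\alpha=\beta$. The sign condition on $\alpha,\beta$ cannot be dropped (see Section~\ref{Ex}). The two extreme cases give zeta-polynomials with algebraic coefficients.

\begin{corollary}\label{Cor1}
If $k\geq6$, then
\[
\frac{Z_f^{\ev}(s)}{\Lambda(f,k-1)}\qquad\text{and}\qquad\frac{Z_f^{\od}(s)}{s(1-s)\Lambda(f,k-2)}
\]
are polynomials over the Hecke field $\Q(f)$. They and all their Galois conjugates have only simple zeros, and these lie on $\re(s)=1/2$.
\end{corollary}

The zeros of $Z_f$ were located in \cite{ORS} for fixed $k$ as $N\to\infty$. Our proof gives a counting formula which is uniform in all parameters.

\begin{corollary}\label{Cor2}
For $Z$ as in Theorem~\ref{Thm1} and $T>0$, the number of zeros $\frac12+it$ with $0<t\leq T$ is
\[
\frac T{2\pi}\log\Big(1+\frac{n^2}{T^2}\Big)+\frac n\pi\arctan\frac Tn+O(1),
\]
with an absolute implied constant.
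\end{corollary}

\begin{remark}
Theorem~\ref{Thm1} does not come from a statement about zeros on the unit circle. For $N=1$ the odd part of $R_f$ vanishes at $\pm2i$ and $\pm i/2$, by Conrey, Farmer and Imamo\u{g}lu \cite{CFI}. Manin \cite{M} divided out these zeros before applying the transform. The closest earlier work is by Ko, Mackenzie, Ross and Xue \cite{KMRX}. They show that the even part of $R_f$ has all its zeros on the circle if $N\geq17$ and $k\geq12$, and that the odd part has all its non-zero zeros there if $N\geq4$ and $k\geq2\log_2N$. In those ranges, their results and \cite{RV} give the Riemann Hypothesis in Corollary~\ref{Cor1}. They also find non-zero zeros off the circle at every level $N\leq15$ for the even part, and at every level $N\leq3$ for the odd part. Other extensions of \cite{JMOS}, to nebentypus \cite{LPS}, to motives \cite{LMT} and to derivatives \cite{Jin}, concern the full period polynomial.
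\end{remark}

The papers \cite{CFI,JMOS,KMRX} compare period polynomials with $e^{aX}$, $\cosh aX$ and $\sinh aX$ on the unit circle. We borrow this comparison, but make it after the transform. On the critical line, the transform behaves like evaluation at $z=s/(s-n)$. This point moves on the circle with diameter $[-\frac1{2n-1},1]$, which barely enters the left half-plane. The zeros of $\alpha\cosh aX+\beta\sinh aX$ lie in the closed left half-plane, so only the one near the origin has any effect.

Section~\ref{Large} makes this precise when $k\geq24$, and when $k\geq18$ and $N\geq2$. Section~\ref{Small} reduces the other cases to finitely many inequalities between rational numbers, and completes the proofs. Section~\ref{Ex} treats the modular discriminant.

\section{Proof of Theorem~\ref{Thm1} in large weight}\label{Large}

We use Deligne's bound in the form
\begin{equation}\label{Del}
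w_m:=a_f(m)m^{1-k},\qquad|w_m|\leq\sigma_0(m)m^{-(n+1)/2}.
\end{equation}
We also use the inequalities $0\leq\Lambda(f,k/2)\leq\Lambda(f,k/2+1)\leq\cdots$ of \cite[Lemma 2.1]{JMOS}, the first of which rests on work of Waldspurger. Set
\[
c_j=\frac{a^j}{j!}L(f,k-1-j),\qquad R(X)=\sum_{j=0}^nc_jX^j=\frac{a^{n+1}}{n!}R_f(X).
\]
Then $c_{n-j}=\epsilon c_j$ and $c_d\geq0$, and $c_j>0$ for $j<d$ by the Euler product.

\subsection{Reduction to sign changes}

Let $\mathcal T$ be the linear map $X^j\mapsto\binom{n-j-s}n$ on polynomials of degree at most $n$, and put $P^*(X)=X^nP(1/X)$. Since $n$ is even, $\mathcal T(P^*)(s)=\mathcal T(P)(1-s)$. The polynomial $Z$ is a positive multiple of
\[
\mathcal T\big(R(X)+\mu R(-X)\big),\qquad\mu=\frac{\alpha-\beta}{\alpha+\beta}\in[-1,1].
\]
This proves Theorem~\ref{Thm1}\,(1). We may therefore define a real polynomial $Y$ and an integer $r$ by
\[
Y(t^2)=Z(\tfrac12-it),\ \ r=d\quad(\epsilon=1),\qquad\quad Y(t^2)=\frac{Z(\frac12-it)}{it},\ \ r=d-1\quad(\epsilon=-1).
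\]

\begin{lemma}\label{Red}
The polynomial $Y$ has degree $r$ and is positive near $-\infty$. If it changes sign at least $r-1$ times on $(0,\infty)$, then Theorem~\ref{Thm1} holds for $Z$.
\end{lemma}

\begin{proof}
Write $Z=\sum e_j\binom{n-j-s}n$, so that $e_{n-j}=\epsilon e_j$ and $e_j\geq0$ for $j\leq d$. As $s\to-\infty$, we have $Z\sim|s|^n\sum e_j/n!$ if $\epsilon=1$, and $Z\sim|s|^{n-1}\sum_{j<d}(n-2j)e_j/(n-1)!$ if $\epsilon=-1$. This gives the first claim.

Given $r-1$ sign changes, all zeros of $Y$ are real and simple, and at most one is not positive. Since $Z(0)=\alpha\Lambda(f,k-1)$, we have $Y(-1/4)\geq0$, with equality only for $\alpha=0$. So a non-positive zero lies in $[-1/4,0]$, and there is one exactly when $Y(0)\leq0$.

For $0\leq j\leq d$, put
\[
y_j=\frac{\Lambda(f,k-1-j)}{4^n}\binom{2j}j\binom{2n-2j}{n-j}\delta_j.
\]
Here $\delta_j=2$ for $j<d$ and $\delta_d=1$ if $\epsilon=1$, while $\delta_j=2\sum_{j\leq i<n-j}(i+\frac12)^{-1}$ if $\epsilon=-1$. Evaluating \eqref{Zdef} or its derivative at $1/2$ gives $Y(0)=\alpha\sum_{j\text{ even}}y_j-\beta\sum_{j\text{ odd}}y_j$. As $y_0>y_1\geq\dots\geq y_d\geq0$, we may take
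\begin{equation}\label{tau}
\tau_f=\frac{y_0+y_2+\cdots}{y_1+y_3+\cdots}>1.\qedhere
\end{equation}
\end{proof}

\subsection{Two formulas on the critical line}

Split the integral $R_f(X)=\int_0^\infty f(iv/\sqrt N)(v+X)^n\,dv$ at $v=1$, or at $v=-X$ when $X<0$, and apply the Fricke involution to the lower piece. This gives the classical identities
\begin{gather}
R=Q+\epsilon Q^*,\qquad Q=\sum_{m\geq1}w_mq_{am},\qquad q_b(X)=e^{-b}\sum_{j=0}^n\frac{b^j(1+X)^j}{j!},\label{Qid}\\
R(X)=E(X)+\epsilon X^nE(1/X),\qquad E(X)=\sum_{m\geq1}w_me^{amX}.\label{Eid}
\end{gather}
The second extends to all $X\neq0$ with $\re X\leq0$.

From now on $s=\frac12-it$ with $t>0$, and $n'=n-\frac12$. Put $A=\mathcal T(1)$ and $\ell(P)=\mathcal T(P)/A$. Then
\[
\arg A=\sum_{j=0}^{n-1}\arctan\frac t{j+\frac12},\qquad\ell_j:=\ell(X^j)=\prod_{i<j}\frac{s+i}{s+i-n},\qquad z=x+iy:=\ell_1=\frac{t^2-n'/2+int}{n'^2+t^2}.
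\]
For $b\geq0$, define $G(b)=\ell(q_b(-X))$ and
\[
W(b)=\frac{n!}{\Gamma(s)\Gamma(n+1-s)}\int_0^\infty\frac{e^{-bv}v^{s-1}}{(1+v)^{n+1}}\,dv=\frac1{\Gamma(n+1-s)}\int_0^\infty\frac{e^{-u}u^n}{(u+b)^s}\,du.
\]
Thus $W(0)=G(0)=1$. Finally, let
\[
U=\sum_mw_mW(am),\qquad V=\sum_mw_m\ell(q_{am}),\qquad S=\sum_mw_mG(am).
\]
By the beta integral, replacing $e^{-bv}$ with $P(-v)$ in the first formula for $W$ yields $\ell(P)$. We apply this to \eqref{Eid}, and substitute $v\mapsto1/v$ in the second term. Together with \eqref{Qid}, this shows that
\begin{equation}\label{Key}
\mathcal T\big(R(X)+\mu R(-X)\big)=AF+\epsilon\,\overline{AF}\qquad\text{both for }F=U+\mu S\text{ and for }F=V+\mu S.
\end{equation}

\subsection{Three lemmas}

For the rest of this section we assume that
\begin{equation}\label{Hyp}
N\geq2\text{ and }k\geq18,\qquad\text{or}\qquad N=1\text{ and }k\geq24.
\end{equation}
Then $n\geq16$, $a\leq0.286n$ and $a^2\leq1.8n$. The first lemma compares $W(b)$ with $e^{bz}$.

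\begin{lemma}\label{LW}
Let $t\leq0.9n$, so that $\kappa:=|s+1|/(n-\frac32)<1$. For $b\geq0$ we have $0<|W(b)|\leq e^{t^2/2n}$, and $g=W'/W$ satisfies
\begin{gather}
|g|\leq\frac{|s|}{n'},\qquad\re g\leq\frac t{2n'},\qquad|g-z|\leq\frac{2|z|b}{n'},\label{W1}\\
\Big|g-\frac{t^2-(n'+b)/2+it(n+b)}{D_b}\Big|\leq\frac{|s|\kappa b}{D_b},\qquad D_b=|n-s+b|^2-\kappa^2b^2.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
The second integral gives
\[
|W(b)|\leq\frac{\Gamma(n+\frac12)}{|\Gamma(n+\frac12+it)|}=\prod_{j\geq0}\Big(1+\frac{t^2}{(n+\frac12+j)^2}\Big)^{1/2}\leq e^{t^2/2n}.
\]
Integration by parts gives Kummer's equation
\begin{equation}\label{Kummer}
bW''+(s-n-b)W'-sW=0.
\end{equation}
Write $-sW/W'=n-s+b+\varpi$. Then $\varpi\to s+1$ as $b\to\infty$, and \eqref{Kummer} becomes
\[
b\varpi'=(n-s+b+\varpi)\varpi-b(s+1).
\]
We have $|\varpi|<\kappa b$ for large $b$. At a largest $b>0$ with $|\varpi|=\kappa b$, we would get
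\[
b|\varpi|'>n'\kappa b-b|s+1|=\kappa b,
\]
which is impossible. So $|\varpi|<\kappa b$ for all $b>0$, and in particular $W\neq0$. Inverting this disc gives \eqref{W2}. As $\re(-s/g)\geq n'$, we have $|g+s/2n'|\leq|s|/2n'$, which gives the first two bounds in \eqref{W1}. The third follows from $g-z=-z(b+\varpi)/(n-s+b+\varpi)$.
\end{proof}

The second lemma uses the recurrence of the Charlier polynomials.

\begin{lemma}\label{LG}
For $b\geq0$ we have $G(b)\neq0$, and $h=-G'/G$ has the following properties.
\begin{enumerate}
\item We have $|h|\leq1$ and $\re h\geq-1/4$. If $b\geq n$, then $\re h\geq0$.
\item We have $nt/(|n-s|+b)^2\leq\im h\leq25t/16$. If $b\leq a$, then $\im h\leq n(t+5b/8)/(n'-b/4)^2$.
\item If $|s|^2\geq n/2$, then $\im h\leq n(t+0.52b)/n'^2$ and $\re h\geq\min(x,0.48)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $C_j$ by $\sum C_ju^j=e^{bu}(1-u)^{s-1}$. Since $\mathcal T((1-X)^j)=\binom{n-j-s}{n-j}$, we have $AG=e^{-b}C_n$. Also $\partial_bC_n=C_{n-1}$ and $(j+1)C_{j+1}=(j+1-s+b)C_j-bC_{j-1}$. With $\rho_j=jC_j/C_{j-1}$, it follows that $h=h_n$, where
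\[
h_0=1,\qquad\rho_j=j-s+bh_{j-1},\qquad h_j=1-j/\rho_j.
\]
If $\re\rho_j\geq(j+b)/2$, then $|h_j|\leq1$ and $\re h_j\geq\frac{b-j}{b+j}$, and hence $\re\rho_{j+1}\geq(j+1+b)/2$. So these bounds hold for all $j\geq1$. As $\im h_j=j\im\rho_j/|\rho_j|^2$ and $bj\leq|\rho_j|^2$, induction also gives $t\leq\im\rho_j\leq jt$.

Next, $b\frac{j-b}{j+b}\leq0.172j$ for all $b$, so $\re\rho_j\geq0.8j$ for $j\geq12$. For $j=n-1$ and $j=n$, this gives $\re h_j\geq-1/4$ and $\im h_j\leq j/(2\re\rho_j)\leq5/8$. Parts (1) and (2) follow.

Now let $|s|^2\geq n/2$ and $j\leq n$. If $\re\rho_j\geq j-\frac12$, then $|\rho_j-j/2|\geq j/2$, which means that $\re h_j\geq0$. So by induction $\re\rho_j\geq j-\frac12$ for all $j\leq n$. Hence $\im h_{n-1}\leq\frac{n-1}{2n-3}<0.52$. Finally, $\re(n/\rho_n)$ is at most $1-x$ if $t\leq n'$, and at most $n/2n'<0.52$ otherwise.
\end{proof}

The third lemma serves for large $t$. Note that $x\geq0.445$ when $t\geq0.9n$.

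\begin{lemma}\label{LM}
Let $t\geq0.9n$ and $\omega=\sqrt{2+2x}$.
\begin{enumerate}
\item We have $|\ell((1+X)^j)|\leq\omega^j$ for $j\leq n$. Hence $|\ell(q_b)|\leq\theta^{-n}e^{b(\theta\omega-1)}$ for $0<\theta\leq1$.
\item There is $\xi$ with $|\xi|\leq0.3a^2/n$ such that
\[
|\ell(q_a)-e^{az+\xi}|\leq K:=2.11\,e^{-a}(2a)^{n+1}/(n+1)!.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use an argument going back to Stieltjes. The polynomial $P(u)=\ell((1+uX)^n)={}_2F_1(-n,s;s-n;-u)$ satisfies
\[
u(1+u)P''+\big((s-n)(1+u)+u\big)P'-nsP=0.
\]
Suppose that a zero $u$ of least modulus has $|u|<1$. It is simple, and
\[
n-s-\frac u{1+u}=\frac{uP''(u)}{P'(u)}=\sum_{u'}\frac2{1-u'/u},
\]
where $u'$ runs over the other zeros. The left side has real part greater than $n-1$, and the right side has real part at most $n-1$, a contradiction. So $P=\prod(1+\zeta_iu)$ with $|\zeta_i|\leq1$ and $\sum\zeta_i=nz$. In particular $|\ell_j|\leq1$ for $j\leq n$. Now $\ell((1+X)^j)$ is the $j$-th elementary symmetric mean of the numbers $1+\zeta_i$. By Maclaurin's inequality, its modulus is at most $(\frac1n\sum|1+\zeta_i|^2)^{j/2}\leq\omega^j$.

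(2) The entire function $M(b)=\sum_{j\geq0}\ell_jb^j/j!$ also solves \eqref{Kummer}. Writing $M'/M=z+\phi$, we get
\[
(n-s)\phi-b\phi'=-b\big(z(1-z)+(1-2z)\phi-\phi^2\big),\qquad\phi(0)=0.
\]
Here $|z(1-z)|\leq0.517$, $|1-2z|\leq1.04$, $|n-s-1|\geq1.277n$, and $|n-s-j|\geq0.9n$ for all $j$. So $\phi$ is majorized, as a power series in $v=b/n$, by the solution of
\[
\Phi=0.405v+\tfrac{v}{0.9}(1.04\Phi+\Phi^2).
\]
At $v=0.286$ the right side maps $[0,0.192]$ to itself. Hence $\Phi$ converges there, and $\Phi\leq0.405v+0.94v^2$ on $[0,0.286]$. Integration gives $M(a)=e^{az+\xi}$ with $|\xi|\leq0.3a^2/n$.

We have $\ell(q_a)=e^{-a}\sum_{i+j\leq n}\ell_ja^{i+j}/(i!\,j!)$, and $M(a)$ is the same sum without the restriction. As $|\ell_{j+1}/\ell_j|\leq1+n/t\leq2.2$, the difference is at most
\[
e^{-a}\sum_{j>n}\frac{(2a)^j}{j!}+\sum_{j>n}\frac{2.2^{j-n}a^j}{j!}\leq K.
\]
The last step uses $2a/(n+2)\leq\pi/6$ and $e^a2^{-n-1}<10^{-3}$, which follow from \eqref{Hyp}.
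\end{proof}

\subsection{Comparison of the two terms}

We need the following bounds, in which all sums run over $m\geq2$:
\begin{gather}
\eta:=\sum(m-1)|w_m|\leq\frac{0.096}n,\qquad\eta e^{0.08n}\leq\frac{0.086}{\sqrt n},\qquad\sum(m-1)|w_m|m^{0.14n}\leq\frac{0.53}n,\label{N1}\\
\sum(m-1)|w_m|\min\big(e^{0.405n},e^{0.133(m-1)n}\big)\leq0.124,\qquad\sum m|w_m|\min(e^m,2^n)\leq0.12.\label{N2}
\end{gather}
To check them, insert \eqref{Del} and move the powers of $n$ to the left. Every term is then largest at $n=16$, where one sums the series. Put $L=\sum_{m\geq1}w_m$, so that $|L-1|\leq\eta\leq0.006$. We take $\arg W(a)=\int_0^a\im g\,db$ and $\arg G(a)=-\int_0^a\im h\,db$.

\begin{proposition}\label{Prop}
Under \eqref{Hyp}, the following hold.
\begin{enumerate}
\item If $1/n\leq t\leq0.9\sqrt n$, then $|U/W(a)-1|<0.04$ and $\im(U\overline S)>0$.
\item If $0.9\sqrt n\leq t\leq0.9n$, then $|U/W(a)-1|<0.14$ and $|U|>|S|$. At $t=0.9n$ we also have $|\arg W(a)-ay|<1.28$ and $\re(e^{-iay}U)>|S|$.
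\item If $t\geq0.9n$, and also in the limit $t=\infty$, we have $\re(e^{-iay}V)>|S|$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
In this range
\[
a|s|/n'\leq1.26,\qquad|s|/n'\leq0.521t,\qquad|n-s|\leq n,\qquad|s|\kappa\leq t.
\]
For the last bound, use $|s||s+1|\leq(t+\frac12)(t+\frac32)$ and check the two endpoints.

Let $\chi=\arg W(a)-\arg G(a)$. By \eqref{W2} and Lemma~\ref{LG}\,(2), both $\im g$ and $\im h$ are at least $nt/(n+b)^2$. Hence $\chi\geq2at/(n+a)\geq1.55at/n$. If $|s|^2\geq n/2$, then \eqref{W1} and Lemma~\ref{LG}\,(3) give
\[
\chi\leq1.26+\frac{n(at+0.26a^2)}{n'^2}\leq3.05.
\]
If $|s|^2\leq n/2$, then $a|s|\leq0.949n$, and Lemma~\ref{LG}\,(2) gives
\[
\chi\leq0.98+\frac{n(at+5a^2/16)}{(n'-a/4)^2}\leq2.86.
\]

We turn to the terms with $m\geq2$. Lemma~\ref{LW} gives $|W(b)/W(a)|\leq e^{0.405+1.26}<5.3$ for all $b$. Therefore
\[
|U/W(a)-1|\leq5.3\eta\leq0.032,\qquad|\im(U/W(a))|\leq5.3\eta\,a|s|/n'\leq0.27at/n.
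\]
Lemma~\ref{LG}\,(1) gives $|G(am)/G(a)|\leq\exp\frac14\min((m-1)a,n-a)\leq m^{0.14n}$. With \eqref{N1} and $0\leq\im h\leq25t/16$, we get
\[
|S/G(a)-1|\leq0.034,\qquad|\im(S/G(a))|\leq0.83at/n.
\]
So $U\overline S$ has an argument within $\min(0.07,\,1.14at/n)$ of $\chi$, and this argument lies in $(0,\pi)$.
\end{proof}

\begin{proof}[Proof of (2)]
By \eqref{W2}, $\re g\geq\nu(b)/D_b$, where $\nu(b)=t^2-(n'+b)/2-|s|\kappa b$. Both $\nu$ and $1/D_b$ decrease with $b$. Since $|s|\kappa a/2\leq0.158(t^2+\frac54)$, the mean value $\nu(a/2)$ of $\nu$ on $[0,a]$ is positive. Chebyshev's integral inequality now shows that $|W(a)|\geq1$.

Hence, for $a\leq b\leq am$, Lemma~\ref{LW} gives $|W(b)/W(a)|\leq B_m:=\min(e^{t^2/2n},e^{(m-1)at/2n'})$. It follows that $\Theta:=|U/W(a)-L|$ satisfies
\[
\Theta\leq\frac{a|s|}{n'}\sum_{m\geq2}(m-1)|w_m|B_m\qquad\text{and}\qquad\Theta\leq\sum_{m\geq2}|w_m|(1+B_m).
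\]
By \eqref{N2}, we have $\Theta\leq0.13\min(1,a)$. Next, $|s|/n'\leq1.05t/n$. If $t\leq0.4n$, then $x\geq0.32t^2/n^2$ and $B_m\leq e^{0.08n}$. If $t\geq0.4n$, then $x\geq0.27t/n$. In both cases \eqref{N1} and \eqref{N2} give $\Theta\leq0.5ax$ and $\eta\leq0.38x$.

By Lemma~\ref{LG}, $|G|$ is decreasing and $|G(am)/G(a)-1|\leq(m-1)a$. Thus
\begin{equation}\label{Sbound}
|S|\leq e^{-a\min(x,0.48)}(L+\eta a)\qquad(|s|^2\geq n/2).
\end{equation}
In our range $x<0.48$, so
\[
|U|\geq L-\Theta\geq Le^{-0.54ax}>Le^{-0.61ax}\geq|S|.
\]

Now let $t=0.9n$. Then $|z|\leq0.682$, and \eqref{W1} gives $|\arg W(a)-ay|\leq|z|a^2/n'\leq0.203a<1.28$. By \eqref{Sbound}, $|S|\leq Le^{-0.43a}$. So it suffices to show that
\[
\cos(0.203a)-0.131\min(1,a)-e^{-0.43a}>0\qquad(0<a\leq2\pi).
\]
The left side is concave on $[0,1]$ and on $[1,2\pi]$. It vanishes at $0$, exceeds $0.19$ at $1$, and exceeds $0.09$ at $2\pi$.
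\end{proof}

\begin{proof}[Proof of (3)]
All bounds below are uniform in $t$. By \eqref{Sbound}, we again have $|S|\leq Le^{-0.43a}$. Since $\re e^\xi\geq e^{-|\xi|}$ for $|\xi|\leq0.54$, Lemma~\ref{LM}\,(2) gives
\[
\re\big(e^{-iay}\ell(q_a)\big)\geq e^{ax-0.3a^2/n}-K.
\]

First let $a\leq1$. By Lemma~\ref{LM}\,(1),
\[
|\ell(q_b)-1|\leq e^{-b}\sum_{j\geq1}\frac{b^j}{j!}\big(2^{\min(j,n)}+1\big)\leq3b\min(e^b,2^n).
\]
So $|V-\ell(q_a)-(L-1)|\leq0.36a$ by \eqref{N2}. Since $K\leq0.01a$, we obtain
\[
\re(e^{-iay}V)\geq e^{0.426a}+(L-1)-0.38a>L>|S|.
\]

Now let $a\geq1$. We bound $\ell(q_{am})$ by Lemma~\ref{LM}\,(1), taking $\theta=1$ for $m=2$, $\theta=\sqrt{2m-2}/m$ for $m=3,4$, and $\theta=1/2$ for $m\geq5$. As $x=\omega^2/2-1$, it suffices to show that $\Omega<e^{-0.3a^2/n}$, where
\[
\Omega=|w_2|e^{a(1-(2-\omega)^2/2)}+\frac2{\sqrt3}\Big(\frac34\Big)^d+\frac32\Big(\frac23\Big)^d+e^{-ax}\big(K'+K+1.006e^{-0.43a}\big)
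\]
and $K'=2^n\sum_{m\geq5}|w_m|$. By \eqref{Del}, $K'\leq0.24$, and $K'\leq0.1$ if $n\geq22$. Every term has a bound which does not increase with $n$.

If $N=1$, then $n\geq22$, $K\leq2.92$ and $e^{-0.3a^2/n}>0.58$. We find $\Omega\leq0.296+0.067+0.189$ for $x\leq1/2$, and $\Omega\leq0.370+0.067+0.134$ for $x\geq1/2$.

If $N=2$, then $|a_f(2)|=2^{k/2-1}$ by Atkin--Lehner theory, so $|w_2|\leq2^{-9}$. Also $K\leq0.94$. Hence $\Omega\leq0.167+0.175+0.185$, while $e^{-0.3a^2/n}>0.69$.

If $N\geq3$, then $a\leq3.63$ and $K\leq0.07$. Thus
\[
\Omega\leq0.0056e^a+0.175+e^{-0.445a}\big(0.31+1.006e^{-0.43a}\big).
\]
This bound is convex in $a$. It is below $0.81$ at $a=1$ and below $0.5$ at $a=3.63$. So on this interval it is less than the concave function $1-0.019a^2\leq e^{-0.3a^2/n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm1} under \eqref{Hyp}}\label{Wind}

We follow $AF$ along a path. First $t$ runs from $1/n$ to $0.9n$, with $F=U+\mu S$. Then $t$ is held fixed, while $F$ moves along a segment to $V+\mu S$. Finally $t$ runs to $\infty$, with $F=V+\mu S$. The identity \eqref{Key} holds throughout.

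On the first part, Proposition~\ref{Prop} shows that $1+\mu S/U\notin(-\infty,0]$. So
\[
\arg F=\arg W(a)+\Arg(U/W(a))+\Arg(1+\mu S/U)
\]
is continuous. At $t=1/n$ we have $\arg A<0.3$ and $|\arg W(a)|<0.15$, so $\arg(AF)<3\pi/2$.

At $t=0.9n$, we have $|\arg F-ay|<\pi/2$ for $\mu=0$. The same then holds for every $\mu\in[-1,1]$, because $\re(e^{-iay}F)$ stays positive as $\mu$ varies. For the same reason, it holds along the rest of the path. As $t\to\infty$, we have $y\to0$, and $F$ tends to the real number $Q(1)+\mu Q(-1)$, which is positive by Proposition~\ref{Prop}\,(3). Hence $\arg(AF)\to d\pi$.

It follows that $\re(AF)$ changes sign at least $d-1$ times along the path, and $\im(AF)$ at least $d-2$ times. By \eqref{Key}, the one relevant to $\epsilon$ is a positive multiple of $Y(t^2)$, and it is constant on the segment. So $Y$ has at least $r-1$ sign changes on $(0,\infty)$, and Lemma~\ref{Red} applies. \qed

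\section{Small weights and completion of the proofs}\label{Small}

Let $u_j(t)$ be the real part of $\binom{n-j-s}n=A\ell_j$ if $\epsilon=1$, and its imaginary part if $\epsilon=-1$. This is a polynomial in $t$ with rational coefficients. Put $c_j'=c_j$ for $j<d$ and $c_d'=c_d/2$. By Lemma~\ref{Red}, it suffices to find points $0<p_1<\dots<p_{r-1}$ such that
\begin{equation}\label{Signs}
(-1)^i\sum_{j\leq d,\ j\text{ even}}c_j'u_j(p_i)>0\qquad\text{and}\qquad(-1)^i\sum_{j\leq d,\ j\text{ odd}}c_j'u_j(p_i)>0\qquad(1\leq i<r).
\end{equation}
Indeed, $Y$ has sign $(-1)^r$ near $+\infty$. There is nothing to prove if $r\leq1$, that is, if $k=4$ or $(k,\epsilon)=(6,-1)$.

\subsection{Ratios of critical values}

Let $\lambda(u)=\Lambda(f,k/2+u)$ if $\epsilon=1$, and $\lambda(u)=\Lambda(f,k/2+u)/u$ if $\epsilon=-1$. The next lemma sharpens the use of Hadamard's product in \cite{JMOS}.

\begin{lemma}\label{Ratio}
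For integers $0\leq u\leq v$ with $v\geq1$, we have
\[
\frac{\lambda(u)}{\lambda(u+1)}\leq\Big(\frac{\lambda(v)}{\lambda(v+1)}\Big)^{\frac{2u+1}{2v+1}},\qquad\frac{\Lambda(f,k/2+v)}{\Lambda(f,k/2+v+1)}\leq\frac a{k/2+v}\cdot\frac{\zeta(v+1/2)^2}{\zeta(v+3/2)^2}.
\]
\end{lemma}

\begin{proof}
For the second bound, apply Deligne's estimate to each term in the logarithm of the Euler product.

The function $\lambda$ is even and entire of order one, and its zeros satisfy $|\re\rho|\leq1/2$. So it is a constant times a power of $u^2$ times $\prod(1-u^2/\rho^2)$. For $u\geq1$ we have $\re(u^2-\rho^2)\geq|\im\rho^2|$, so $\log|u^2-\rho^2|$ is a concave function of $u^2$. This gives the first bound for $u\geq1$.

For $u=0$ we need in addition that $|\lambda(0)|^3\lambda(2)\leq\lambda(1)^4$, which follows from $|\rho|^6|4-\rho^2|\leq|1-\rho^2|^4$. With $p=|\rho|^2$ and $\delta=4(\re\rho)^2\leq1$, this reads
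\[
p^6\big((4+p)^2-4\delta\big)\leq\big((1+p)^2-\delta\big)^4.
\]
The ratio of the right side to the left decreases with $\delta$. At $\delta=1$ the inequality becomes $p^2(p+6)\leq(p+2)^3$, which is true.
\end{proof}

\subsection{The cases $k\leq10$, $N\geq2$ and $12\leq k\leq16$, $N\geq3$}

We have
\[
\frac{c_{j+2}}{c_j}=\frac{(n-j)(n-j-1)}{(j+1)(j+2)}\cdot\frac{\Lambda(f,k-3-j)}{\Lambda(f,k-1-j)}.
\]
Apply Lemma~\ref{Ratio} with $v=\max(u,4)$ if $k\leq12$, and with $v=\max(u,3)$ if $k\geq14$. Use $a\leq\sqrt2\pi$ if $k\leq10$, and $a\leq2\pi/\sqrt3$ otherwise. This gives $0\leq c_{j+2}'\leq\Gamma_jc_j'$, with $\Gamma_j$ as below. (Recall that $c_d=0$ if $\epsilon=-1$.)
\[
\begin{array}{cc|l|l}
k&\epsilon&\Gamma_0,\Gamma_1,\ldots&p_1,p_2,\ldots\\\hline
6&+&3&1\\
8&+&9.4,\ 1.4&1,\ 3\\
8&-&3.9&2\\
10&+&11.8,\ 4,\ 0.94&0.7,\ 2.5,\ 6\\
10&-&8,\ 1.6&1.5,\ 4\\
12&+&8.3,\ 3.4,\ 2,\ 0.7&0.5,\ 2,\ 4.2,\ 10\\
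12&-&7.4,\ 2.3,\ 0.82&1.2,\ 3,\ 6.5\\
14&+&7.2,\ 2.7,\ 1.66,\ 1.32,\ 0.57&0.5,\ 2,\ 4,\ 7,\ 14\\
14&-&7.2,\ 2.7,\ 1.36,\ 0.61&1.2,\ 3,\ 5,\ 10\\
16&+&6.9,\ 2.4,\ 1.33,\ 1.04,\ 0.99,\ 0.5&0.5,\ 2,\ 3.5,\ 6,\ 11,\ 20\\
16&-&6.9,\ 2.4,\ 1.33,\ 0.85,\ 0.46&1.2,\ 3,\ 5,\ 8,\ 14
\end{array}
\]
By partial summation, the two sums in \eqref{Signs} are non-zero, non-negative combinations of the partial sums of
\[
u_0+\Gamma_0u_2+\Gamma_0\Gamma_2u_4+\cdots\qquad\text{and}\qquad u_1+\Gamma_1u_3+\Gamma_1\Gamma_3u_5+\cdots,
\]
respectively. Direct evaluation shows that, with one exception, all these partial sums have sign $(-1)^i$ at $p_i$. For instance, one of the closest cases is $k=14$, $\epsilon=1$, $p_4=7$. There $(u_0,u_2,u_4,u_6)/|A|\approx(0.1345,\,0.1944,\,-0.1250,\,0.1001)$, and the partial sums are about $0.13$, $1.53$, $0.04$ and $0.72$ times $|A|$.

The exception is the even sum for $k=10$, $\epsilon=1$, $p_2=2.5$. Here $u_0>0$, $u_2\geq-0.143u_0$ and $u_4\geq0.1u_0$. Taking $X=i$ in \eqref{Eid} gives $|c_0-c_2+c_4'|\leq\zeta(9/2)^2$, while $c_0\geq2-\zeta(9/2)^2$. So $c_4'\geq c_2-2.3c_0$. As $c_2\leq11.8c_0$, the sum is at least $(0.77c_0-0.043c_2)u_0>0$. Thus \eqref{Signs} holds in every case.

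\subsection{The last eight newforms}

There are no newforms of level $1$ with $k\leq10$ or $k=14$, and none of level $2$ with $k=12$. So five forms of level $1$ and three of level $2$ remain. Their coefficients are rational up to one positive factor for each parity. They are found by the standard computation with period relations (see \cite{M1}), and can be checked against the Euler products.
{\small
\[
\begin{array}{ccc|l|l|l}
N&k&\epsilon&c_0':c_2':\cdots&c_1':c_3':\cdots&p_1,p_2,\ldots\\\hline
1&12&+&\frac{36}{691},1,3&4,25,21&1,\,2.5,\,4,\,7\\[2pt]
1&16&+&\frac{360}{3617},2,7,11&36,245,539,330&0.5,\,2,\,3.5,\,5,\,8,\,14\\[2pt]
1&18&-&\frac{18000}{43867},8,25,26&24,154,273,143&1.2,\,2.5,\,4,\,5.5,\,8,\,14\\[2pt]
1&20&+&\frac{26460}{174611},3,10,14,13&108,715,1452,1560,715&0.5,\,1.5,\,3,\,4.5,\,6,\,10,\,14,\,25\\[2pt]
1&22&-&\frac{126000}{77683},32,105,136,85&360,2366,4641,4182,1547&1,\,2,\,3.5,\,5,\,7,\,10,\,14,\,20\\[2pt]
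2&14&+&\frac{100}{127},8,15,8&2,7,9&0.5,\,2,\,4,\,7,\,14\\[2pt]
2&14&-&\frac{36}{43},8,11&18,55,33&1.2,\,3,\,5,\,10\\[2pt]
2&16&+&\frac{840}{257},32,52,39&32,104,104,39&0.5,\,2,\,3.5,\,6,\,11,\,20
\end{array}
\]}
Substituting the listed points verifies \eqref{Signs} in each row. This completes the proof of Theorem~\ref{Thm1}. \qed

\subsection{Proof of Corollaries~\ref{Cor1} and \ref{Cor2}}

Let $m\equiv m'\pmod2$ be critical integers with $L(f,m')\neq0$. Shimura \cite{Sh} proved that $(2\pi i)^{m'-m}L(f,m)/L(f,m')$ lies in $\Q(f)$, and that a Galois automorphism sends it to the same quotient for the conjugate newform. Hence the same is true of $\Lambda(f,m)/\Lambda(f,m')$. Corollary~\ref{Cor1} now follows from Theorem~\ref{Thm1} with $\beta=0$ and with $\alpha=0$.

For Corollary~\ref{Cor2} we may assume \eqref{Hyp}, as otherwise the degree is bounded. On the path of Section~\ref{Wind}, $|\arg F|$ is bounded by an absolute constant, because $|\arg W(a)|\leq a\leq2\pi$. Let $\vartheta$ be the value of $\arg A$ at $t=T$. Then $Y(t^2)$ has at least $\vartheta/\pi-O(1)$ sign changes for $0<t\leq T$, and at least $d-\vartheta/\pi-O(1)$ for $t>T$. It has at most $d$ positive zeros in all, so the first count is $\vartheta/\pi+O(1)$. Finally, $\vartheta=\int_0^n\arctan(T/u)\,du+O(1)$, and evaluating the integral gives the stated formula. \qed

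\section{An example}\label{Ex}

Let $f=\Delta\in S_{12}(\Gamma_0(1))$, and put $v=-(2s-1)^2$, so that the critical line corresponds to $v\geq0$. Up to non-zero constants, $Z_\Delta^{\ev}$ and $Z_\Delta^{\od}$ are
\begin{gather*}
35v^5-14907v^4+1566726v^3-47886958v^2+411170679v-375436215,\\
(v+1)\big(5v^4-2132v^3+221414v^2-5849892v+20726685\big).
\end{gather*}
The quintic has five positive roots and the quartic has four. In both cases they are separated by $v=4,25,64,196$. The factor $v+1=4s(1-s)$ carries the trivial zeros.

The quintic is positive at $9$ and $32$ and negative at $25$, whereas the quartic has no root in $[9,32]$. So the roots of the two polynomials do not interlace. By the Hermite--Kakeya theorem \cite[Section 6.3]{RS}, some real combination $\alpha Z_\Delta^{\ev}+\beta Z_\Delta^{\od}$ has a non-real root $v$. This gives zeros $s$ which are neither real nor on the critical line. Thus Theorem~\ref{Thm1} does not extend to all $\alpha,\beta$ of opposite signs.

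\end{document}
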